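\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tH}{\tilde{\mathbf{H}}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bXi}{\bm{\Xi}}
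\newcommand{\bGa}{\bm{\Gamma}}
\newcommand{\bLa}{\bm{\Lambda}}
\newcommand{\bOm}{\bm{\Omega}}
\newcommand{\bPs}{\bm{\Psi}}

\begin{document}

\title{Beyond the Secrecy Capacity of the Gaussian MIMO Wire-tap Channel:
The Second- and Third-Order Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a bounded number of bits, the length of the longest secret
message that can be sent in $n$ uses of a Gaussian MIMO wire-tap channel with
error probability $\epsilon$ and total variation leakage $\delta$. The numbers
of antennas are arbitrary, and the channel need not be degraded. If the secrecy
capacity $C$ is positive and $\epsilon+\delta<1$, this length is
$nC+\sqrt n\,\rho+\frac12\log n+O(1)$, where $\rho$ is an explicit function of
$\epsilon$, $\delta$ and the dispersions of the two receivers. We give a coding
scheme and a matching upper bound. The result closes the gap between the known
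second-order bounds, which was open even for a single antenna at each terminal.
\end{abstract}

%================================================================
\section{Introduction}

A wireless transmission reaches unintended listeners as well as the intended
one. Wyner \cite{Wyner} showed that the noise at an eavesdropper can be used to
keep a message secret, and found the secrecy capacity of the degraded wire-tap
channel. The scalar Gaussian channel was solved in \cite{LH}, and the general
discrete memoryless channel in \cite{CK}.

With several antennas, the Gaussian channel is usually not degraded. Shafiee,
Liu and Ulukus \cite{SLU} solved the 2-2-1 channel, in which the eavesdropper
has one antenna and the other terminals have two. They showed that a single
Gaussian beam achieves the secrecy capacity. Khisti and Wornell \cite{KW},
Oggier and Hassibi \cite{OH}, and Liu and Shamai \cite{LS} found the secrecy
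capacity $C$ for all numbers of antennas.

These results give the leading term $nC$ of the message length at blocklength
$n$. Without an eavesdropper, the terms of order $\sqrt n$ and $\log n$ are also
known for the Gaussian channel \cite{Hayashi09,PPV,TanTom}. With an
eavesdropper, less is known. Strong converses of various forms appear in
\cite{TanBloch,HTW,TW}, and an achievable $\sqrt n$ term in \cite{YAG}. The
closest work to ours is that of Yang, Schaefer and Poor \cite{YSP}. For the
scalar Gaussian channel with error probability $\epsilon$ and leakage $\delta$,
they place the coefficient of $\sqrt n$ between
\begin{align}
\sigma_y\Phi^{-1}(\epsilon)+\sigma_z\Phi^{-1}(\delta)
\qquad\text{and}\qquad \sigma_c\Phi^{-1}(\epsilon+\delta) \label{ysp}
\end{align}
where $\Phi$ is the standard normal distribution function, $\sigma_y^2$ and
$\sigma_z^2$ are the dispersions of the two receivers, and $\sigma_c^2$ is a
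conditional dispersion. They prove similar bounds for discrete channels, and
find the exact coefficient when the main channel is deterministic. Bounds of
this type are refined for additive channels in \cite{Hayashi18}. Luzzi and
Bioglio \cite{LB} recently conjectured, from experiments on erasure channels,
that the lower bound is the tighter of the two. Other recent second-order work
on secrecy includes \cite{Wilde}, on the quantum erasure channel, and
\cite{Cao}. To our knowledge, the gap in (\ref{ysp}) has not been closed for the
Gaussian channel.

In this paper, we find both the $\sqrt n$ term and the $\log n$ term for every
Gaussian MIMO wire-tap channel with $C>0$, for all $\epsilon,\delta\in(0,1)$
with $\epsilon+\delta\neq1$. For the scalar channel, the lower bound in
(\ref{ysp}) turns out to be exact when $\epsilon$ and $\delta$ are small. It is
not exact in general, because it can pay to leave a fraction of the
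transmissions unprotected. A related trade between error and leakage was used in
\cite{YSP} for deterministic main channels.

We first analyze Wyner's scheme with codewords whose empirical covariance is
exactly the optimal one. This extends the analysis of spherical codes in
\cite{TanTom}. For the upper bound, we make the channel degraded by enhancement
\cite{WSS,LS}. As in \cite{HTW,YSP}, we then compare the receiver's signal with
a signal simulated by the eavesdropper, and as in \cite{TomTan}, we use a net of
reference distributions. The new step is Lemma~\ref{decouple}. It attaches a
threshold to each codeword of an arbitrary code, and this threshold plays the
role of the bin size in Wyner's scheme. The two receivers can then be analyzed
separately. The proof uses reverse hypercontractivity \cite{Borell}, which was
applied to coding converses in \cite{LvHV}, and the semi-log-convexity of
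Gaussian mixtures, which was used for anti-concentration in \cite{EL}.

Matrices and vectors are in bold face. We write $|\cdot|$, $\|\cdot\|$ and
$\|\cdot\|_2$ for the determinant, the Frobenius norm and the operator norm of a
matrix, and $\langle\cdot,\cdot\rangle$ for the Frobenius inner product. The
total variation distance is $d(P,Q)=\sup_A|P(A)-Q(A)|$. Logarithms are natural.
The letters $K$ and $c$ denote positive constants which may change from line to
line. They depend only on the channel, the power, $\epsilon$ and $\delta$. The
blocklength $n$ is assumed to be sufficiently large.

%================================================================
\section{System Model}

The transmitter has $t$ antennas. A block of $n$ channel uses is described by
\begin{align}
\bY=\bH\bX+\bN_y,\qquad \bZ=\bG\bX+\bN_z
\end{align}
where $\bX$ is the $t\times n$ input, $\bY$ is seen by the receiver, and $\bZ$
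by the eavesdropper. $\bH$ and $\bG$ are arbitrary fixed real matrices with $t$
columns, and the noise entries are independent standard Gaussians.

A code consists of a stochastic encoder, which maps a uniform message
$W\in\{1,\dots,M\}$ to an input with $\|\bX\|^2\le nP$, and a decoder
$\hat W(\bY)$. We denote by $M^*(n,\epsilon,\delta)$ the largest $M$ for which
some code satisfies
\begin{align}
\Pb(\hat W\ne W)\le\epsilon,\qquad d(P_{W\bZ},P_WP_{\bZ})\le\delta
\end{align}
These are the average criteria of \cite{YSP}. As is usual when $\epsilon$ does
not vanish, the power constraint applies to each codeword. The constraint on
expected power in \cite{SLU} gives the same secrecy capacity.

Let $\cS=\{\bS\succeq\bO:\tr\bS\le P\}$. For a matrix $\bF$ with $t$ columns, let
\begin{align}
I_{\bF}(\bS)=\tfrac12\log|\bI+\bF\bS\bF^T|,\qquad
V_{\bF}(\bS)=\tfrac12\tr\left(\bI-(\bI+\bF\bS\bF^T)^{-2}\right)
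\end{align}
The secrecy capacity and the capacity without secrecy are
\begin{align}
C=\max_{\bS\in\cS}\ \left[I_{\bH}(\bS)-I_{\bG}(\bS)\right],\qquad
C_0=\max_{\bS\in\cS}\ I_{\bH}(\bS) \label{cap}
\end{align}
If $C=0$, differentiating at $\bS=\bO$ gives $\bH^T\bH\preceq\bG^T\bG$. The
eavesdropper can then simulate the receiver, so $1-\epsilon\le\delta+1/M$, and
$M^*$ is bounded for $\epsilon+\delta<1$. We therefore assume $C>0$.
Lemma~\ref{enhance} below shows that the maximizers in (\ref{cap}) are then
unique. We call them $\bS^*$ and $\bS_0$, and define
\begin{align}
\sigma_y^2=V_{\bH}(\bS^*),\qquad \sigma_z^2=V_{\bG}(\bS^*),\qquad
\sigma_0^2=V_{\bH}(\bS_0)
\end{align}

\begin{theorem}\label{main}
Let $C>0$ and $\epsilon,\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] If $C<C_0$ and $\epsilon+\delta<1$, then
\begin{align}
\log M^*(n,\epsilon,\delta)=nC+\sqrt n\,\rho+\tfrac12\log n+O(1) \label{expansion}
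\end{align}
where
\begin{align}
\rho=\sup_{0\le\beta<\delta}\left[\sigma_y\Phi^{-1}\!\left(\frac{\epsilon}{1-\beta}\right)
+\sigma_z\Phi^{-1}\!\left(\frac{\delta-\beta}{1-\beta}\right)\right] \label{rho}
\end{align}
\item[(ii)] If $C=C_0$, then (\ref{expansion}) holds with
$\rho=\sigma_y\Phi^{-1}(\epsilon)$.
\item[(iii)] If $C<C_0$ and $\epsilon+\delta>1$, then, with
$\epsilon_0=(\epsilon+\delta-1)/\delta$,
\begin{align}
\log M^*(n,\epsilon,\delta)=nC_0+\sqrt n\,\sigma_0\Phi^{-1}(\epsilon_0)+\tfrac12\log n+O(1)
\end{align}
\end{enumerate}
\end{theorem}

Part (i) is the main case. In part (ii), we have $\bS^*=\bS_0$ and $\sigma_z=0$,
i.e., the water-filling input is invisible to the eavesdropper. If $\sigma_z=0$
in part (i), then
\begin{align}
\rho=\sigma_y\Phi^{-1}\!\left(\frac{\epsilon}{1-\delta}\right) \label{rho0}
\end{align}
If $\sigma_z>0$, the supremum in (\ref{rho}) is attained. We show in the
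Appendix that $\beta=0$ attains it if and only if
\begin{align}
\frac{\sigma_y\,\epsilon}{\Phi'(\Phi^{-1}(\epsilon))}\le
\frac{\sigma_z\,(1-\delta)}{\Phi'(\Phi^{-1}(\delta))} \label{criterion}
\end{align}
This holds for all sufficiently small $\epsilon$ and $\delta$.

As an example, take the non-degraded 2-2-1 channel, with $\bG=\mathbf g^T$. By
\cite{SLU}, $\bS^*=P\mathbf q\mathbf q^T$, where $\mathbf q$ is the unit
eigenvector of $(\bI+P\mathbf g\mathbf g^T)^{-1}(\bI+P\bH^T\bH)$ for its largest
eigenvalue $\lambda_1$. Let $V(s)=s(s+2)/(2(1+s)^2)$. If $\epsilon+\delta<1$ and
(\ref{criterion}) holds, then
\begin{align}
\log M^*(n,\epsilon,\delta)={}&\frac n2\log\lambda_1
+\sqrt{nV(P\|\bH\mathbf q\|^2)}\;\Phi^{-1}(\epsilon)\nonumber\\
&+\sqrt{nV(P(\mathbf g^T\mathbf q)^2)}\;\Phi^{-1}(\delta)+\frac12\log n+O(1)
\end{align}
The first term is the one found in \cite{SLU}.

%================================================================
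\section{An Achievable Scheme}

We begin with two facts that are used in both directions. First, if $\cE$ is a
unit-mean exponential random variable, then
\begin{align}
\min\{1,e^v\}=\Pb(\cE\ge-v) \label{expo}
\end{align}
Below, $\cE$ is always independent of everything else.

The second fact concerns the information density. Let $p_{\bF}(\cdot|\bx)$ be
the density of $\bF\bx+\bN$, where $\bN$ is standard Gaussian. For $\bT\in\cS$,
let $q_{\bF,\bT}$ be the density of $n$ independent
$\mathcal N(\bO,\bI+\bF\bT\bF^T)$ columns, and let
\begin{align}
\imath_{\bF,\bT}(\bx,\by)=\log\frac{p_{\bF}(\by|\bx)}{q_{\bF,\bT}(\by)}
\end{align}
If $\bx\bx^T=n\bS$, $\by=\bF\bx+\bN$ and $\bPs=(\bI+\bF\bT\bF^T)^{-1}$, this equals
\begin{align}
\imath=nI_{\bF}(\bT)+\tfrac n2\tr(\bPs\bF\bS\bF^T)+\langle\bPs\bF\bx,\bN\rangle
-\tfrac12\tr\left(\bN^T(\bI-\bPs)\bN\right) \label{iota}
\end{align}
Its mean and variance are
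\begin{align}
\Ex\,\imath&=n\left[I_{\bF}(\bT)+\langle\nabla I_{\bF}(\bT),\bS-\bT\rangle\right] \label{mean}\\
\operatorname{Var}\imath&=n\left[\tr(\bPs^2\bF\bS\bF^T)+\tfrac12\tr\left((\bI-\bPs)^2\right)\right] \label{var}
\end{align}
For $\bT=\bS$, these are $nI_{\bF}(\bS)$ and $nV_{\bF}(\bS)$. Now diagonalize
$\bPs$, and rotate each row of $\bN$ so that the linear term in (\ref{iota}) has
equal coefficients along that row. Then $\imath-\Ex\,\imath$ is a sum of $n$
independent copies of a variable $\sum_i(a_iN_i-b_i(N_i^2-1))$, with the $N_i$
independent standard Gaussians. The fourth moment of this variable is at most an
absolute constant times its squared variance. Whenever
$\operatorname{Var}\imath>0$, the Berry--Esseen theorem therefore gives
\begin{align}
\sup_u\left|\Pb\left(\imath-\Ex\,\imath\le u\sqrt{\operatorname{Var}\imath}\right)-\Phi(u)\right|
\le K/\sqrt n \label{BE}
\end{align}
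uniformly in $\bS$ and $\bT$.

Next, we describe the random codewords. Write $\bS=\bE\bE^T$, where $\bE$ has
$k=\operatorname{rank}\bS$ columns. The \emph{$\bS$-ensemble} is the law of
$\bX=\bE\bXi$, where $\bXi$ is uniform on the $k\times n$ matrices with
$\bXi\bXi^T=n\bI$. Every such codeword has $\bX\bX^T=n\bS$. The following lemma
is proved in the Appendix.

\begin{lemma}\label{ensemble}
Fix $\bF$ and $\bS$ with $\bF\bS\ne\bO$. Write $q=q_{\bF,\bS}$ and
$\imath=\imath_{\bF,\bS}$. Let $\bX$ be drawn from the $\bS$-ensemble, let
$\bar p$ be the resulting output density, and define a measure on $\mathbb R$ by
\begin{align}
\nu_{\by}(\mathcal I)=\Ex\left[e^{\imath(\bX,\by)}\mathbf 1\{\imath(\bX,\by)\in\mathcal I\}\right]
\end{align}
Then $\nu_{\by}(\mathbb R)=\bar p(\by)/q(\by)\le K$ for all $\by$. Moreover, there
is a function $D(\by)\ge1$ with $\int D^4q\le K$ such that, if
$D(\by)\le n^{1/5}$, then $\nu_{\by}$ has a log-concave density satisfying
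\begin{align}
\nu_{\by}(u)&\le K/\sqrt n&&\text{for all }u \label{nuup}\\
\nu_{\by}(u)&\ge e^{-K_aD(\by)^2}/\sqrt n&&\text{for }|u-nI_{\bF}(\bS)|\le a\sqrt n \label{nulow}
\end{align}
Here $a$ is any fixed number, and the constant $K_a$ may depend on it.
\end{lemma}

We call $\by$ \emph{typical} if $D(\by)\le n^{1/5}$. The atypical outputs have
probability at most $Kn^{-4/5}$ under both $q$ and $\bar p$. We use
Lemma~\ref{ensemble} first to find how many codewords are needed to confuse the
eavesdropper.

\begin{lemma}\label{resolve}
In the setting of Lemma~\ref{ensemble}, let $\bX_1,\dots,\bX_L$ be independent
codewords, and let $\hat p=\frac1L\sum_lp_{\bF}(\cdot|\bX_l)$. If
$\log L=nI_{\bF}(\bS)+v\sqrt{nV_{\bF}(\bS)}$, with $v$ in a fixed bounded
interval, then
\begin{align}
\Ex\,d(\hat p,\bar p)\le\Phi(-v)+K/\sqrt n
\end{align}
If $\log L\ge nI_{\bF}(\bS)+cn$, then $\Ex\,d(\hat p,\bar p)\le K/\sqrt n$.
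\end{lemma}

\begin{proof}
For a threshold $\tau$, let
$\Sigma(\by)=\frac1L\sum_le^{\imath(\bX_l,\by)}\mathbf 1\{\imath(\bX_l,\by)\le\tau\}$.
Since $\hat p\ge q\Sigma$, we have $d(\hat p,\bar p)\le\int(\bar p-q\Sigma)^+$.
Using $x^+=x+(-x)^+$, we obtain
\begin{align}
\Ex\,d(\hat p,\bar p)\le\Pb(\imath>\tau)
+\int q(\by)\,\Ex\left(\Sigma(\by)-\nu_{\by}(\mathbb R)\right)^+d\by \label{split}
\end{align}
where $\imath$ is evaluated at a codeword and its channel output. We also have
\begin{align}
\Ex\,\Sigma(\by)=\nu_{\by}((-\infty,\tau]),\qquad
\operatorname{Var}\Sigma(\by)\le\frac1L\int_{u\le\tau}e^u\,\nu_{\by}(du)
\end{align}
For the second claim, take $\tau=\log(L/n)$. The first term of (\ref{split}) is
at most $K/n$ by Chebyshev's inequality, and the expectation in the second is at
most $\sqrt{\operatorname{Var}\Sigma}\le K/\sqrt n$.

For the first claim, take $\tau=\log L$. By (\ref{BE}), it suffices to bound the
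integral in (\ref{split}) by $K/\sqrt n$. Atypical outputs contribute at most
$Kn^{-4/5}$, since $\Ex\,\Sigma\le K$. Let $\by$ be typical. By (\ref{nuup}) and
(\ref{nulow}), the chord of $\log\nu_{\by}$ over $[\tau+\sqrt n,\tau+2\sqrt n]$
has slope at least $-s$, where $s=KD(\by)^2/\sqrt n$ and
$1/\sqrt n\le s\le1/2$. By concavity, $e^{su}\nu_{\by}(u)$ is non-decreasing for
$u\le\tau+\sqrt n$. Hence,
\begin{align}
\operatorname{Var}\Sigma(\by)\le2\nu_{\by}(\tau),\qquad
\nu_{\by}((\tau,\infty))\ge\nu_{\by}(\tau)\int_0^{1/s}e^{-su}du\ge\frac{\nu_{\by}(\tau)}{2s}
\end{align}
Apply $(x-b)^+\le x^2/(4b)$ with $x=\Sigma-\Ex\,\Sigma$ and
$b=\nu_{\by}((\tau,\infty))$. This gives
$\Ex(\Sigma-\nu_{\by}(\mathbb R))^+\le s$, and $\int s\,q\le K/\sqrt n$.
\end{proof}

We now construct the code for parts (i) and (ii). If $\sigma_z>0$, let $\beta$
attain the supremum in (\ref{rho}). If $\sigma_z=0$, let $\beta=\delta$ in part
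(i) and $\beta=0$ in part (ii). Put $\epsilon_1=\epsilon/(1-\beta)$ and
$\delta_1=(\delta-\beta)/(1-\beta)$. For a large constant $b$, let
\begin{align}
M&=\left\lfloor\exp\left(nC+\sqrt n\rho+\tfrac12\log n-2b\right)\right\rfloor\\
L&=\left\lceil\exp\left(nI_{\bG}(\bS^*)-\sqrt n\sigma_z\Phi^{-1}(\delta_1)+b\right)\right\rceil
\end{align}
except that $L=1$ if $\sigma_z=0$. In all cases,
\begin{align}
\log(ML)\le nI_{\bH}(\bS^*)+\sqrt n\sigma_y\Phi^{-1}(\epsilon_1)+\tfrac12\log n-b+1 \label{ML}
\end{align}
For each message $w$, independently draw $L$ \emph{protected} codewords from the
$\bS^*$-ensemble and one \emph{open} codeword $\bX_w^0$ from the
$\bS_0$-ensemble. With probability $\beta$, the encoder sends $\bX_w^0$.
Otherwise, it sends a uniformly chosen protected codeword of $w$.

Let $\bar p_0$ be the receiver's output density for the $\bS_0$-ensemble. The
decoder first looks for a $w$ with $p_{\bH}(\bY|\bX_w^0)\ge nM\bar p_0(\bY)$, and
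outputs the smallest one. If there is none, it outputs the message of the most
likely protected codeword.

We average the error probability over the codebook. By Markov's inequality, an
open codeword that was not sent passes the first test with probability at most
$1/(nM)$. If $\beta>0$, then $C<C_0$. Since $\bar p_0\le Kq_{\bH,\bS_0}$,
Chebyshev's inequality shows that a transmitted open codeword fails the test
with probability at most $K/n$. For the second stage, let
$\imath=\imath_{\bH,\bS^*}$. By (\ref{nuup}), a typical $\by$ and an independent
protected codeword $\bar{\bX}$ satisfy
\begin{align}
\Pb(\imath(\bar{\bX},\by)\ge\tau)=\int_\tau^\infty e^{-u}\nu_{\by}(u)\,du\le Ke^{-\tau}/\sqrt n
\end{align}
By the union bound, followed by (\ref{expo}), (\ref{BE}) and (\ref{ML}), maximum
likelihood decoding of the protected codewords has error probability at most
\begin{align}
\Ex\min\left\{1,\frac{KML\,e^{-\imath(\bX,\bY)}}{\sqrt n}\right\}+Kn^{-4/5}
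\le\epsilon_1-\frac{cb-K}{\sqrt n}
\end{align}
where $c$ and $K$ do not depend on $b$. For large $b$, the overall error
probability thus has mean at most $\epsilon-1/\sqrt n$. By Markov's inequality,
a random codebook meets the error constraint with probability at least
$1/\sqrt n$.

Let $\Lambda$ be the leakage when only protected codewords are sent. The overall
leakage is at most $\beta+(1-\beta)\Lambda$, so we need $\Lambda\le\delta_1$. If
$\sigma_z=0$, then $\bG\bX=\bO$ for protected codewords, and $\Lambda=0$.
Otherwise, we apply Lemma~\ref{resolve} with $\bF=\bG$ to the $L$ codewords of
each message, and also to all $ML$ codewords. For large $b$, the triangle
inequality gives
\begin{align}
\Ex\,\Lambda\le\Phi\left(\Phi^{-1}(\delta_1)-\frac{b}{\sigma_z\sqrt n}\right)+\frac K{\sqrt n}
\le\delta_1-\frac1{\sqrt n}
\end{align}
Changing one codeword changes $\Lambda$ by at most $2/(ML)$, so the Efron--Stein
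inequality gives $\operatorname{Var}\Lambda\le2/(ML)$. Hence $\Lambda>\delta_1$
with exponentially small probability, and some codebook meets both constraints.
This proves the lower bounds in parts (i) and (ii).

For part (iii), take the code of part (ii) for $\bG=\bO$ and error probability
$\epsilon_0$. Send its codeword with probability $\delta$, and send $\bO$
otherwise. The leakage is at most $\delta$, and the error probability is at most
$1-\delta+\delta\epsilon_0=\epsilon$.

%================================================================
\section{A Tight Upper Bound}

\begin{theorem}\label{converse}
Let $C>0$, $\epsilon,\delta>0$ and $\epsilon+\delta<1$, and let $\rho$ be given
by (\ref{rho}). Then
\begin{align}
\log M^*(n,\epsilon,\delta)\le nC+\sqrt n\,\rho+\tfrac12\log n+K
\end{align}
If $\sigma_z=0$, this also holds for $\delta=0$, with $\rho$ given by (\ref{rho0}).
\end{theorem}

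We first replace the receiver by a stronger one. The next lemma is a form of the
channel enhancement of \cite{WSS,LS}. We prove it in the Appendix, because we
need the strict inequalities and the quadratic term.

\begin{lemma}\label{enhance}
Let $C>0$, and let $\bS^*$ attain $C$. There is a $t\times t$ matrix
$\tH\succ\bO$ such that
\begin{align}
\|\bH\tH^{-1}\|_2\le1,\qquad\|\bG\tH^{-1}\|_2<1,\qquad V_{\tH}(\bS^*)=\sigma_y^2
\end{align}
and, for all $\bS\in\cS$,
\begin{align}
I_{\tH}(\bS)-I_{\bG}(\bS)\le C-c\,\|\bS-\bS^*\|^2 \label{growth}
\end{align}
Moreover, $\bS^*$ is unique and $\sigma_z<\sigma_y$.
\end{lemma}

A receiver that sees $\tH\bX+\bN$ can simulate the original one. Also, neither
the error probability nor the leakage depends on the correlation between the two
noises. With $\bR=\bG\tH^{-1}$, we may therefore allow a randomized decoder and
assume that
\begin{align}
\bY=\tH\bX+\bN,\qquad\bZ=\bR\bY+(\bI-\bR\bR^T)^{1/2}\bN''=\bG\bX+\bN' \label{degraded}
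\end{align}
Here $\bN$ and $\bN''$ are independent and standard Gaussian. Then $\bN'$ is
standard Gaussian, and corresponding columns of $\bN'$ and $\bN$ have
cross-covariance $\bR$.

Consider a code with
\begin{align}
\log M\ge m+\tfrac12\log n,\qquad m=nC+\sqrt n(\rho+\alpha),\qquad\alpha\ge0 \label{assume}
\end{align}
If (\ref{assume}) holds for some $\alpha$, it holds for every smaller one. Thus,
Theorem~\ref{converse} follows if we show that $\alpha\le1$ implies
$\alpha\le K/\sqrt n$.

We start by splitting the error probability and the leakage among the codewords.
Let $\mathcal T$ be a maximal subset of $\cS$ with pairwise distances at least
$1/\sqrt n$. By a volume argument,
\begin{align}
\sum_{\bT\in\mathcal T}e^{-\sqrt n\|\bT-\bS^*\|}\le K \label{net}
\end{align}
To a codeword $\bx$, we attach $\bS=\bx\bx^T/n$, a nearest point
$\bT\in\mathcal T$, and $\Delta=\sqrt n\|\bS-\bS^*\|$. Then
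$\|\bS-\bT\|\le1/\sqrt n$ and $\sqrt n\|\bT-\bS^*\|\le\Delta+1$. Let $p_w^y$ and
$p_w^z$ be the densities of $\bY$ and $\bZ$ given $W=w$, and let $p^z$ be the
density of $\bZ$. Define
\begin{align}
h_{\bT}(\bz)=\frac{p^z(\bz)}{q_{\bG,\bT}(\bz)},\qquad
r_{\bT}(\by)=q_{\tH,\bT}(\by)\,\Ex[h_{\bT}(\bZ)\,|\,\bY=\by]
\end{align}
The channel from $\bY$ to $\bZ$ in (\ref{degraded}) maps $q_{\tH,\bT}$ to
$q_{\bG,\bT}$, so $r_{\bT}$ is a probability density. For each pair $(w,\bx)$, let
\begin{align}
\epsilon_{w,\bx}&=\Pb\left(\log\frac{p_w^y(\bY)}{r_{\bT}(\bY)}<m-\Delta-1\,\Big|\,\bX=\bx\right) \label{epsx}\\
s_{w,\bx}&=\Ex\left[\min\left\{1,\frac{p^z(\bZ)}{p_w^z(\bZ)}\right\}\Big|\,\bX=\bx\right]
\end{align}
The probability that decoding is correct and the event in (\ref{epsx}) occurs is
at most
\begin{align}
\sum_{\bT\in\mathcal T}\frac1M\sum_w\int\Pb(\hat W=w|\by)\,
e^{m-\sqrt n\|\bT-\bS^*\|}\,r_{\bT}(\by)\,d\by\le\frac K{\sqrt n} \label{lucky}
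\end{align}
by (\ref{assume}) and (\ref{net}). Also,
$\Ex\,s_{W,\bX}=\frac1M\sum_w\int\min\{p_w^z,p^z\}$ is one minus the leakage. Hence,
\begin{align}
\Ex\,\epsilon_{W,\bX}\le\epsilon+K/\sqrt n,\qquad\Ex\,s_{W,\bX}\ge1-\delta \label{averages}
\end{align}

We now fix $(w,\bx)$ and relate $\epsilon_{w,\bx}$ to $s_{w,\bx}$. Probabilities
are conditional on $\bX=\bx$, and all constants are uniform in the code and in
$(w,\bx)$. Put $A=\imath_{\tH,\bT}(\bx,\bY)$ and $B=\imath_{\bG,\bT}(\bx,\bZ)$.
Regard $\varphi=p_w^y(\bY)/p_{\tH}(\bY|\bx)$ as a function of $\bN$, and
$h=h_{\bT}(\bZ)$ as a function of $\bN'$. By (\ref{degraded}) and Bayes' rule,
$\Ex[\varphi|\bN']=p_w^z(\bZ)/p_{\bG}(\bZ|\bx)$. Therefore,
\begin{align}
\log\frac{p_w^y(\bY)}{r_{\bT}(\bY)}=A+U,\qquad
\log\frac{p^z(\bZ)}{p_w^z(\bZ)}=-B+U' \label{AB}
\end{align}
where
\begin{align}
U=\log\frac{\varphi}{\Ex[h|\bN]},\qquad U'=\log\frac h{\Ex[\varphi|\bN']} \label{UU}
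\end{align}
Mixtures of exponentials of affine functions are log-convex. Thus $\varphi$ and
$p^z(\bz)e^{\|\bz\|^2/2}$ are log-convex. So is $1/q_{\bG,\bT}$, and it follows
that
\begin{align}
\log\varphi+\tfrac12\|\bN\|^2\quad\text{and}\quad\log h+\tfrac12\|\bN'\|^2
\quad\text{are convex} \label{semi}
\end{align}
Multiply all signals on the right by an orthogonal matrix, chosen so that $\bx$
vanishes outside its first $t$ columns. This preserves (\ref{semi}) and the law
of $(\bN,\bN')$. Write $\bN=(\bxi,\bN_\perp)$ and $\bN'=(\bxi',\bN_\perp')$, where
$\bxi$ and $\bxi'$ are the first $t$ columns. The rest of the code enters only
through $U$ and $U'$, and the next lemma controls both by a single number.

\begin{lemma}\label{decouple}
Let $\varphi(\bN)$ and $h(\bN')$ be positive functions that satisfy
(\ref{semi}), with $\Ex[\varphi|\bN']$ and $\Ex[h|\bN]$ almost surely finite.
Then there are a real number $\tau$ and non-negative functions $U_0(\bN_\perp)$
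and $U_0'(\bN_\perp')$, with second moments at most $K$, such that almost surely
\begin{align}
U\le-\tau+U_0+K(1+\|\bxi\|^2),\qquad U'\le\tau+U_0'+K(1+\|\bxi'\|^2)
\end{align}
The constant $K$ depends only on $\bR$.
\end{lemma}

\begin{proof}
We first remove the dependence on $\bxi$ and $\bxi'$. Since $\|\bR\|_2<1$, there
is a constant $a>0$ such that the conditional densities of $\bxi$ given $\bxi'$
and of $\bxi'$ given $\bxi$ are both at least
$\exp(-a(1+\|\bxi\|^2+\|\bxi'\|^2))$. Let
\begin{align}
\hat\varphi(\bN_\perp)=\int\varphi(\mathbf u,\bN_\perp)\,e^{-a\|\mathbf u\|^2}d\mathbf u
\end{align}
and define $\hat h(\bN_\perp')$ in the same way. The pair $(\bxi,\bxi')$ is
independent of $(\bN_\perp,\bN_\perp')$, so
\begin{align}
\Ex[\varphi|\bN']\ge e^{-a(1+\|\bxi'\|^2)}\,\Ex[\hat\varphi|\bN_\perp'] \label{below}
\end{align}
In particular, $\hat\varphi$ and $\Ex[\hat\varphi|\bN_\perp']$ are almost surely
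finite. Next, let $\mathbf v$ be uniform on the unit ball in the space of
$\bxi$. By (\ref{semi}) and two applications of Jensen's inequality,
\begin{align}
\varphi(\bxi,\bN_\perp)\le e^{1/2}\,\Ex_{\mathbf v}\varphi(\bxi+\mathbf v,\bN_\perp)
\le Ke^{2a\|\bxi\|^2}\hat\varphi(\bN_\perp) \label{above}
\end{align}
where the last step uses $\|\bxi+\mathbf v\|^2\le2+2\|\bxi\|^2$. The analogues of
(\ref{below}) and (\ref{above}) hold for $h$. Hence,
\begin{align}
U\le\hat U+K(1+\|\bxi\|^2),\qquad U'\le\hat U'+K(1+\|\bxi'\|^2) \label{hatted}
\end{align}
where $\hat U=\log(\hat\varphi/\Ex[\hat h|\bN_\perp])$ depends only on
$\bN_\perp$, and $\hat U'=\log(\hat h/\Ex[\hat\varphi|\bN_\perp'])$ only on
$\bN_\perp'$. Exchanging the two denominators and using the Cauchy--Schwarz
inequality,
\begin{align}
\Ex\,e^{(\hat U+\hat U')/2}\le
\left(\Ex\frac{\hat\varphi}{\Ex[\hat\varphi|\bN_\perp']}\right)^{1/2}
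\left(\Ex\frac{\hat h}{\Ex[\hat h|\bN_\perp]}\right)^{1/2}=1 \label{CS}
\end{align}

We now use Borell's reverse hypercontractive inequality \cite{Borell}, in its
two-function form. If $\mathbf a$ and $\mathbf b$ are jointly Gaussian standard
vectors with cross-covariance $r\bI$, where $0<r<1$, then for all non-negative
$f$ and $g$,
\begin{align}
\Ex[f(\mathbf a)g(\mathbf b)]\ge
\left(\Ex f(\mathbf a)^{1-r}\ \Ex\,g(\mathbf b)^{1-r}\right)^{1/(1-r)} \label{borell}
\end{align}
Fix $r$ with $\|\bR\|_2<r<1$. Then (\ref{borell}) also holds for the pair
$(\bN_\perp,\bN_\perp')$. To see this, realize the pair as the ends of a Markov
chain $\bN_\perp\to\mathbf a\to\bN_\perp'$ of standard Gaussian matrices, with
column cross-covariances $\bR/r$ and $r\bI$. Apply (\ref{borell}) to
$\Ex[f|\mathbf a]$ and $g$, and note that
$\Ex[(\Ex[f|\mathbf a])^{1-r}]\ge\Ex f^{1-r}$ by Jensen's inequality.

With $\kappa=(1-r)/2$, (\ref{CS}) and (\ref{borell}) give
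$\Ex e^{\kappa\hat U}\,\Ex e^{\kappa\hat U'}\le1$. Both factors are positive, so
both are finite. Let $\tau=-\kappa^{-1}\log\Ex e^{\kappa\hat U}$. Then
$\Ex e^{\kappa(\hat U+\tau)}=1$ and $\Ex e^{\kappa(\hat U'-\tau)}\le1$. Each of
$U_0=(\hat U+\tau)^+$ and $U_0'=(\hat U'-\tau)^+$ therefore exceeds $u\ge0$ with
probability at most $e^{-\kappa u}$. Together with (\ref{hatted}), this proves
the lemma.
\end{proof}

Intuitively, $\tau$ is the amount of randomization that the code uses around
$\bx$. In Wyner's scheme, it corresponds to $\log L$. A larger $\tau$ improves
secrecy and makes decoding harder.

By (\ref{mean}), Taylor's theorem and (\ref{growth}), we have
$\Ex A-\Ex B\le nC-c\Delta^2+K$. Put $\theta=(\tau-\Ex B)/\sqrt n$. For some
constant $c_1>0$, we obtain
\begin{align}
m-\Delta-1+\tau-\Ex A\ge\sqrt n\,(\theta+\rho+\zeta)-K,\qquad
\zeta=\alpha+\frac{c_1\Delta^2}{\sqrt n}
\end{align}
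Hence (\ref{AB}), Lemma~\ref{decouple} and (\ref{expo}) give
\begin{align}
\epsilon_{w,\bx}&\ge\Pb\left(A-\Ex A+D_y<\sqrt n\,(\theta+\rho+\zeta)\right) \label{keyy}\\
s_{w,\bx}&\le\Pb\left(B-\Ex B-D_z\le\sqrt n\,\theta\right) \label{keyz}
\end{align}
where $D_y=U_0+K(1+\|\bxi\|^2)$ and $D_z=U_0'+\cE+K(1+\|\bxi'\|^2)$ have second
moments at most $K$. Let $\sigma_1^2=\operatorname{Var}A/n$ and
$\sigma_2^2=\operatorname{Var}B/n$. By (\ref{var}), these are bounded, and
\begin{align}
|\sigma_1^2-\sigma_y^2|+|\sigma_2^2-\sigma_z^2|\le K(1+\Delta)/\sqrt n \label{lip}
\end{align}

Next, we show that $D_y$ and $D_z$ are negligible when $\Delta\le\eta\sqrt n$,
where $\eta$ is a small constant. Since $\sigma_y>0$, the linear term of $A$ in
(\ref{iota}) then equals $\omega\xi_1$, where $\omega\ge c\sqrt n$ and $\xi_1$ is
the component of $\bxi$ along a unit direction. Condition on everything except
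$\xi_1$. For any $u$, the event $|A-u|\le D_y$ implies
\begin{align}
|\omega\xi_1-u_1|\le u_2+K\xi_1^2
\end{align}
where $u_1$ and $u_2\ge0$ are independent of $\xi_1$, and $\Ex\,u_2\le K$. This is
where we need $U_0$ to be a function of $\bN_\perp$ alone. On
$j\le|\xi_1|<j+1$, the event confines $\xi_1$ to an interval of length
$2(u_2+K(j+1)^2)/\omega$, and the density of $\xi_1$ is at most $e^{-j^2/2}$.
Summing over $j$ and averaging gives $\Pb(|A-u|\le D_y)\le K/\sqrt n$. If
$\sigma_z>0$, the same argument applies to $B$ and $D_z$. By (\ref{BE}), for
$\Delta\le\eta\sqrt n$,
\begin{align}
\epsilon_{w,\bx}&\ge\Phi\left(\frac{\theta+\rho+\zeta}{\sigma_1}\right)-\frac K{\sqrt n} \label{normy}\\
s_{w,\bx}&\le\Phi\left(\frac\theta{\sigma_2}\right)+\frac K{\sqrt n}\qquad\text{if }\sigma_z>0 \label{normz}
\end{align}

Different codewords may have different values of $\theta$. We eliminate $\theta$
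with a supporting line, which is constructed in the Appendix.

\begin{lemma}\label{line}
Under the assumptions of Theorem~\ref{converse}, there is an increasing affine
function $\ell$ with $\ell(0)\le0$, $\ell(1-\delta)=\epsilon$, $\ell(1)<1$, and
\begin{align}
\ell(\Phi(v))\le\Phi\left(\frac{\rho+\sigma_zv}{\sigma_y}\right)\qquad\text{for all real }v \label{support}
\end{align}
If $\sigma_z=0$, we take $\ell(u)=\epsilon u/(1-\delta)$.
\end{lemma}

Let $\alpha\le1$, $b=(1+\ell(1))/2<1$ and $\ell_\alpha=(1+\gamma\alpha)\ell$. The
constant $\gamma\in(0,1/5]$ will be chosen small. In particular, we require
$(1+\gamma)\ell(1)\le b$, so that $\ell_\alpha(u)\le bu$ on $[0,1]$. We claim that
every pair $(w,\bx)$ satisfies
\begin{align}
\epsilon_{w,\bx}\ge\ell_\alpha(s_{w,\bx})-K/\sqrt n \label{claim}
\end{align}

\emph{Case 1: $\Delta>\eta\sqrt n$.} Here $\zeta\ge c\sqrt n$. We apply
Chebyshev's inequality to (\ref{keyz}) if $\theta\le-\zeta/2$, and to
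(\ref{keyy}) otherwise. This gives
\begin{align}
s_{w,\bx}\le K/n\qquad\text{or}\qquad\epsilon_{w,\bx}\ge1-K/n \label{dichotomy}
\end{align}
Either alternative implies (\ref{claim}).

\emph{Case 2: $\Delta\le\eta\sqrt n$ and $\sigma_z>0$.} Put $v=\theta/\sigma_2$.
By (\ref{normy}) and (\ref{normz}), it suffices to show that
\begin{align}
\Phi\left(\frac{\rho+\zeta+\sigma_2v}{\sigma_1}\right)\ge\ell_\alpha(\Phi(v))-\frac K{\sqrt n} \label{goal}
\end{align}
For small $\eta$, (\ref{lip}) and $\sigma_z<\sigma_y$ keep $\sigma_2/\sigma_1$ in a
compact subinterval of $(0,1)$. Hence there is a constant $v_0$, independent of
$\gamma$, such that the left side of (\ref{goal}) is at least $\Phi(v)$ for
$v\le-v_0$, and at least $b$ for $v\ge v_0$. This proves (\ref{goal}) for
$|v|\ge v_0$. For $|v|\le v_0$, (\ref{lip}) gives
\begin{align}
\frac{\rho+\zeta+\sigma_2v}{\sigma_1}
\ge\frac{\rho+\sigma_zv}{\sigma_y}+\frac\zeta{2\sigma_y}-\frac{K(1+\Delta)}{\sqrt n}
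\ge\frac{\rho+\sigma_zv}{\sigma_y}+\frac\alpha{2\sigma_y}-\frac K{\sqrt n} \label{absorb}
\end{align}
where the term $\Delta^2$ in $\zeta$ absorbs the term linear in $\Delta$. Since
$\Phi'$ is bounded below on bounded intervals, (\ref{support}) shows that the
left side of (\ref{goal}) is at least $\ell(\Phi(v))+c\alpha-K/\sqrt n$. As
$\ell\le1$ on $[0,1]$, (\ref{goal}) follows if $\gamma\le c$.

\emph{Case 3: $\Delta\le\eta\sqrt n$ and $\sigma_z=0$.} Now $\ell(u)=\epsilon'u$,
with $\epsilon'=\Phi(\rho/\sigma_y)$. For $\theta<0$, (\ref{keyz}), (\ref{BE}) and
Markov's inequality for $D_z$ give
\begin{align}
s_{w,\bx}\le\Phi\left(\frac\theta{2\sigma_2}\right)+\frac K{\sqrt n}+\frac K{\sqrt n\,|\theta|} \label{smallz}
\end{align}
where the first term is read as zero if $\sigma_2=0$. Choose a constant $K_1$ so
that (\ref{smallz}) is at most $3/4$ for $\theta\le-K_1/\sqrt n$. By (\ref{lip}),
we can choose $\theta_0>0$, and then $\eta$, so small that
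\begin{align}
\Phi\left(\frac{\rho-\theta_0}{\sigma_1}\right)\ge0.9\,\epsilon',\qquad
\frac\theta{2\sigma_2}\le\frac{\theta+\rho}{\sigma_1}\quad\text{for all }\theta\le-\theta_0
\end{align}
If $\theta\le-\theta_0$, then (\ref{normy}) and (\ref{smallz}) give
$\epsilon_{w,\bx}\ge s_{w,\bx}-K/\sqrt n$. If $-\theta_0<\theta\le-K_1/\sqrt n$,
then $\epsilon_{w,\bx}\ge0.9\epsilon'-K/\sqrt n$, while
$\ell_\alpha(s_{w,\bx})\le\frac65\cdot\frac34\epsilon'=0.9\epsilon'$. If
$\theta>-K_1/\sqrt n$, then (\ref{normy}) and the calculation in (\ref{absorb})
with $v=0$ give $\epsilon_{w,\bx}\ge\epsilon'+c\alpha-K/\sqrt n$, which is at
least $\ell_\alpha(1)-K/\sqrt n$ for $\gamma\le c$. Thus (\ref{claim}) holds in
all three ranges.

We average (\ref{claim}) over $(W,\bX)$. Since $\ell_\alpha$ is affine and
increasing, (\ref{averages}) gives
\begin{align}
\epsilon+K/\sqrt n\ge\ell_\alpha(1-\delta)=(1+\gamma\alpha)\,\epsilon
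\end{align}
Hence $\alpha\le K/\sqrt n$. This proves Theorem~\ref{converse}, and with it part
(i) of Theorem~\ref{main}. For part (ii), regard the code as a code for the
channel $(\bH,\bO)$, where it has zero leakage, and apply
Theorem~\ref{converse} with $\delta=0$.

Finally, we prove the upper bound in part (iii). Suppose that
\begin{align}
\log M\ge nC_0+\sqrt n\left(\sigma_0\Phi^{-1}(\epsilon_0)+\alpha\right)+\tfrac12\log n,
\qquad0\le\alpha\le1
\end{align}
Let $\pi_{w,\bx}$ be the conditional probability of correct decoding. Apply
(\ref{lucky}) and (\ref{claim}) to the channel $(\bH,\bO)$, with the parameters
$(\epsilon_0,0)$. These two inequalities use only (\ref{assume}), and not the
error probability of the code. In this channel $s_{w,\bx}=1$, so
\begin{align}
\pi_{w,\bx}\le1-(1+\gamma\alpha)\epsilon_0+\mu_{w,\bx}
\end{align}
where $\mu\ge0$ has mean at most $K/\sqrt n$, and $(1+\gamma)\epsilon_0<1$. Now
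return to $(\bH,\bG)$, and take $m=n(C+C_0)/2$. The derivation of (\ref{lucky}),
(\ref{keyy}) and (\ref{keyz}) did not use the value of $\rho$ or an upper bound
on $\alpha$. They therefore hold with $\rho=0$ and $\zeta\ge\sqrt n(C_0-C)/2$,
which gives (\ref{dichotomy}) for every pair. So either $s_{w,\bx}\le K/n$, or
$\pi_{w,\bx}\le\mu'_{w,\bx}$, where $\mu'\ge0$ has mean at most $K/\sqrt n$. In
both cases,
\begin{align}
\pi_{w,\bx}\le\left(1-(1+\gamma\alpha)\epsilon_0\right)(1-s_{w,\bx})+\mu_{w,\bx}+\mu'_{w,\bx}+K/n
\end{align}
Averaging gives $1-\epsilon\le(1-(1+\gamma\alpha)\epsilon_0)\delta+K/\sqrt n$.
Since $(1-\epsilon_0)\delta=1-\epsilon$, we again obtain $\alpha\le K/\sqrt n$.
This completes the proof of Theorem~\ref{main}.

%================================================================
\section{Conclusions}

We found the largest secret message length of the Gaussian MIMO wire-tap channel
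up to an additive constant, for all numbers of antennas. For
$\epsilon+\delta<1$, it is achieved by Wyner's scheme with codewords of fixed
empirical covariance, mixed when necessary with unprotected transmission. The
upper bound shows that, codeword by codeword, no code has a better trade-off
between error and leakage than this scheme. In particular, under
(\ref{criterion}), the second-order costs of reliability and secrecy add.

We have not identified the $O(1)$ term, and we have not treated the boundary
$\epsilon+\delta=1$, across which the rate jumps from $C$ to $C_0$. Our error and
leakage criteria are averages over the message. The upper bound applies to the
worst-case criteria as well, but we do not claim that the $\log n$ term is
achievable under them. Our proof relies on channel enhancement, so it does not
settle the corresponding problem for non-degraded discrete channels.

%================================================================
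\section{Appendix}

\textbf{Proof of Lemma \ref{ensemble}}:
Replace $\bF$ by $\bF\bE\ne\bO$, so that the input is $\bXi$, and let
$\bOm=\bI+\bF^T\bF$. The quantity $I_{\bF}(\bS)$ of the lemma is now
$\frac12\log|\bOm|$. Write $\bF^T\by=\bJ\bm\Theta^T$, where $\bJ$ is $k\times k$
and $\bm\Theta$ is $n\times k$ with orthonormal columns. Put
$\bxi=\bXi\bm\Theta$. Since $\bXi\bXi^T=n\bI$,
\begin{align}
\imath=\langle\bJ,\bxi\rangle-\tfrac12\tr(\bJ^T\bOm^{-1}\bJ)
+\tfrac n2\left(\log|\bOm|-\tr\bOm+k\right) \label{affine}
\end{align}
The matrix $\bxi/\sqrt n$ is distributed as a $k\times k$ block of a uniform
$n\times n$ orthogonal matrix. For $n\ge2k$, the density of $\bxi$ is therefore
$c_n|\bI-\bxi\bxi^T/n|^{(n-2k-1)/2}$ on $\|\bxi\|_2<\sqrt n$
\cite[Chapter 7]{Eaton}. By dominated convergence, $c_n\to(2\pi)^{-k^2/2}$. This
density is log-concave, because $|\bI-\bxi\bxi^T/n|$ is the determinant of the
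positive definite matrix
$\left[\begin{smallmatrix}\bI&\bxi/\sqrt n\\ \bxi^T/\sqrt n&\bI\end{smallmatrix}\right]$,
which is affine in $\bxi$.

Let $f(\bxi)$ be this density multiplied by $e^{\imath}$. Then $f$ is
log-concave, and $\nu_{\by}$ is the image of $f(\bxi)d\bxi$ under the affine map
(\ref{affine}). Put $\bxi_0=\bOm^{-1}\bJ$ and
$\bLa=\bOm^{1/2}(\bI-\bxi\bxi^T/n)\bOm^{1/2}$. Completing the square gives
\begin{align}
f(\bxi)=c_n|\bOm|^{k+\frac12}\,e^{-\frac12\|\bOm^{1/2}(\bxi-\bxi_0)\|^2}
\left[|\bLa|^{\frac{n-2k-1}2}e^{-\frac n2(\tr\bLa-k)}\right] \label{tilted}
\end{align}
Applying $\log x\le x-1$ to the eigenvalues of $\bLa$ shows that the bracket is
at most $e^{k(2k+1)/2}$. So $f$ is at most $K$ times a Gaussian density with a
fixed covariance. This gives $\nu_{\by}(\mathbb R)\le K$. If $\bJ\ne\bO$, it also
gives $\nu_{\by}(u)\le K/\|\bJ\|$, and the density $\nu_{\by}$ is log-concave,
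since marginals of log-concave functions are log-concave \cite{Prekopa}.

Define
\begin{align}
D(\by)=1+\frac1{\sqrt n}\left\|\bJ\bJ^T-n\bOm(\bOm-\bI)\right\|
\end{align}
Under $q$, the matrix $\bJ\bJ^T=\bF^T\by\by^T\bF$ is a sum of $n$ independent,
identically distributed matrices with mean $\bOm(\bOm-\bI)\ne\bO$ and finite
moments. Hence $\int D^4q\le K$. If $D\le n^{1/5}$, then
$c\sqrt n\le\|\bJ\|\le K\sqrt n$, which proves (\ref{nuup}).

For (\ref{nulow}), note that at $\bxi=\bxi_0$,
\begin{align}
\|\bLa-\bI\|\le KD/\sqrt n,\qquad\left|\imath-\tfrac n2\log|\bOm|\right|\le K\sqrt n\,D
\end{align}
For $u$ in the stated range, the hyperplane $\{\imath=u\}$ thus passes within
distance $K_aD$ of $\bxi_0$. Consider the unit ball of this hyperplane around its
point nearest to $\bxi_0$, which is a single point if $k=1$. On this ball,
$\|\bxi-\bxi_0\|\le K_aD$. Since $\|\bxi_0\|\le K\sqrt n$, we also have
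$\|\bLa-\bI\|\le K_aD/\sqrt n\le1/2$ there. For $|x-1|\le1/2$, we have
$\log x\ge(x-1)-(x-1)^2$, so (\ref{tilted}) gives $f\ge e^{-K_aD^2}$ on the ball.
As $\nu_{\by}(u)$ is $\|\bJ\|^{-1}$ times the integral of $f$ over the
hyperplane, (\ref{nulow}) follows. \hfill$\square$

\medskip\noindent
\textbf{Proof of Lemma \ref{enhance}}:
Let $\bGa_{\bF}(\bS)=\bF^T(\bI+\bF\bS\bF^T)^{-1}\bF=2\nabla I_{\bF}(\bS)$. The KKT
conditions at $\bS^*$ provide $\lambda\ge0$ and $\bm\Pi\succeq\bO$ with
$\bm\Pi\bS^*=\bO$, $\lambda(\tr\bS^*-P)=0$ and
\begin{align}
\bGa:=\bGa_{\bH}(\bS^*)+\bm\Pi=\bGa_{\bG}(\bS^*)+\lambda\bI \label{KKT}
\end{align}
Put $\bE=(\bS^*)^{1/2}$ and $\mathbf K_{\bF}=(\bI+\bE\bF^T\bF\bE)^{-1}$. Then
\begin{align}
\bE\bGa_{\bF}(\bS^*)\bE=\bI-\mathbf K_{\bF},\quad
I_{\bF}(\bS^*)=-\tfrac12\log|\mathbf K_{\bF}|,\quad
V_{\bF}(\bS^*)=\tfrac12\tr(\bI-\mathbf K_{\bF}^2)
\end{align}
Multiplying (\ref{KKT}) by $\bE$ on both sides gives
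$\mathbf K_{\bG}=\mathbf K_{\bH}+\lambda\bS^*$. Since $C>0$, we have
$\lambda\bS^*\ne\bO$. Hence $\lambda>0$, $\tr\bS^*=P$ and $\bGa\succ\bO$. Also,
$\tr\mathbf K_{\bG}^2>\tr\mathbf K_{\bH}^2$, i.e., $\sigma_z<\sigma_y$.

Since $\bE\bGa\bE=\bI-\mathbf K_{\bH}\prec\bI$, we have $\bS^*\prec\bGa^{-1}$.
Define $\tH=(\bGa^{-1}-\bS^*)^{-1/2}$. Then
$\bGa_{\tH}(\bS)=(\tH^{-2}+\bS)^{-1}$, so $\bGa_{\tH}(\bS^*)=\bGa$. It follows
that $\mathbf K_{\tH}=\mathbf K_{\bH}$, and so $I_{\tH}(\bS^*)=I_{\bH}(\bS^*)$ and
$V_{\tH}(\bS^*)=\sigma_y^2$. For any $\bF$ and any $\bS\succeq\bO$,
\begin{align}
\bGa_{\bF}(\bS)\preceq\bGa_{\tH}(\bS)
\iff\bF(\tH^{-2}+\bS)\bF^T\preceq\bI+\bF\bS\bF^T
\iff\|\bF\tH^{-1}\|_2\le1 \label{equiv}
\end{align}
Indeed, the first two conditions both say that
$(\bI+\bF\bS\bF^T)^{-1/2}\bF(\tH^{-2}+\bS)^{1/2}$ has operator norm at most one.
The same equivalences hold with strict inequalities. With $\bS=\bS^*$,
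(\ref{KKT}) now gives $\|\bH\tH^{-1}\|_2\le1$ and $\|\bG\tH^{-1}\|_2<1$.

By (\ref{equiv}) and compactness, $\bGa_{\tH}(\bS)-\bGa_{\bG}(\bS)\succeq c\bI$ on
$\cS$. The second derivative of $I_{\tH}-I_{\bG}$ in a symmetric direction
$\mathbf D$ is
\begin{align}
-\tfrac12\tr\left((\bGa_{\tH}\mathbf D)^2\right)+\tfrac12\tr\left((\bGa_{\bG}\mathbf D)^2\right)
\le-\tfrac12\tr\left(((\bGa_{\tH}-\bGa_{\bG})\mathbf D)^2\right)\le-c\|\mathbf D\|^2
\end{align}
At $\bS^*$, this function has value $C$ and gradient $\lambda\bI/2$. Since
$\tr(\bS-\bS^*)\le0$ on $\cS$, Taylor's theorem gives (\ref{growth}). Finally,
$I_{\bH}\le I_{\tH}$, so (\ref{growth}) shows that $\bS^*$ is unique. Taking
$\bG=\bO$ shows that $\bS_0$ is unique. \hfill$\square$

\medskip\noindent
\textbf{Proof of Lemma \ref{line} and of the criterion (\ref{criterion})}:
If $\sigma_z=0$, the lemma follows from (\ref{rho0}). Let $\sigma_z>0$, and define
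\begin{align}
\psi(u)=\Phi\left(\frac{\rho+\sigma_z\Phi^{-1}(u)}{\sigma_y}\right),\qquad\psi(0)=0,\quad\psi(1)=1
\end{align}
With $v=\Phi^{-1}(u)$,
\begin{align}
\log\psi'(u)=\log\frac{\sigma_z}{\sigma_y}+\frac{v^2}2-\frac{(\rho+\sigma_zv)^2}{2\sigma_y^2}
\end{align}
Since $\sigma_z<\sigma_y$, this is a strictly convex quadratic in $v$. So $\psi$
is first strictly concave and then strictly convex, and $\psi'(u)\to\infty$ as
$u\to1$. The function $u\psi'(u)-\psi(u)$ tends to zero as $u\to0$, and has
derivative $u\psi''(u)$. It therefore has exactly one zero $u_0$ in $(0,1)$, and
$u_0$ lies in the convex part. The ratio $\psi(u)/u$ strictly decreases up to
$u_0$, and strictly increases afterwards.

With the substitution $u=(1-\delta)/(1-\beta)$, the definition (\ref{rho}) says
that
\begin{align}
\min_{1-\delta\le u<1}\frac{\psi(u)}u=\frac\epsilon{1-\delta}
\end{align}
If $u_0\ge1-\delta$, this is also the minimum over $(0,1)$, and
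$\ell(u)=\epsilon u/(1-\delta)$ has all the required properties. If
$u_0<1-\delta$, then $\psi(1-\delta)=\epsilon$. The function that equals
$u\psi(u_0)/u_0$ on $[0,u_0]$ and $\psi(u)$ on $[u_0,1]$ is convex and lies below
$\psi$. Let $\ell$ be its tangent at $1-\delta$. Then $\ell$ is increasing and
$\ell\le\psi$, which gives (\ref{support}) and $\ell(0)\le0$. Strict convexity on
$[u_0,1]$ gives $\ell(1)<1$.

For (\ref{criterion}), define $\psi$ with
$\sigma_y\Phi^{-1}(\epsilon)+\sigma_z\Phi^{-1}(\delta)$ in place of $\rho$, so
that $\psi(1-\delta)=\epsilon$. Then $\beta=0$ is optimal if and only if
$\psi(u)/u$ is minimized over $[1-\delta,1)$ at $1-\delta$. By the above, this is
equivalent to $u_0\le1-\delta$, i.e., to $(1-\delta)\psi'(1-\delta)\ge\epsilon$,
which is (\ref{criterion}). \hfill$\square$

\end{document}
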